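# Ascending auctions for substitutes: exact universality and logarithmically many phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Zwi characterized minimum Walrasian prices by forbidden over- and underdemanded sets and proposed a universal ascending auction. We determine all ascending auctions that are guaranteed to reach these prices in multi-unit strong-substitutes markets, allowing memory, jumps and unequal speeds. We then construct such an auction that changes its price direction only $O(m^3\log(1+Q/m^2))$ times, where $m$ is the number of goods and $Q$ is the initial excess demand. The best previous bound was linear in $Q$. Finally, every correct ascending auction needs $\Omega(m\log(Q/m))$ phases when $Q\ge 2m$. For each fixed $m\ge2$, the optimal number of phases is therefore $\Theta(\log Q)$.

## 1. Model

There is a set $E$ of $m$ goods with supply $b\in\mathbb Z_{>0}^E$, and there are $n$ bidders. Bidder $i$ has a monotone valuation $v_i:[0,b]\cap\mathbb Z^E\to\mathbb R$ with $v_i(0)=0$. Each $v_i$ is *strong substitutes*, that is, M$^\natural$-concave. A market is *integral* if all values are integers. Integral markets with $b=\mathbf 1$ are the gross-substitutes markets of Ben-Zwi [BZ].

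Write $x(X)=\sum_{j\in X}x_j$. Let $V_i(p)=\max_x\{v_i(x)-p\cdot x\}$, and let $D_i(p)$ be the set of maximizers. Put
$$L(p)=\sum_iV_i(p)+b\cdot p,\qquad Z(p)=\sum_iD_i(p)-b,$$
$$f_p(X)=\min_{z\in Z(p)}z(X),\qquad h_p(X)=\max_{z\in Z(p)}z(X).$$
A vector $p\ge0$ is *Walrasian* if $0\in Z(p)$. The least Walrasian vector is denoted $p^*$.

A nonempty set $X$ is

- *overdemanded* if $f_p(X)>0$;
- *weakly underdemanded* if $h_p(X)\le0$;
- an *excess-demand set* if $f_p(X)>f_p(Y)$ for all $Y\subsetneq X$.

The function $f_p$ is supermodular, so it has a least maximizer $S(p)$. This set is empty exactly when no set is overdemanded. Let $\mu(p)=\max_Xf_p(X)$. The *initial excess demand* is $Q=\mu(0)\le n\,b(E)$.

We consider two kinds of deterministic ascending auction. Both start at $p=0$.

- A **grid auction** runs on integral markets. It makes finitely many steps $p\to p+d$, with arbitrary nonzero directions $d\in\mathbb Z_{\ge0}^E$.
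- A **clock auction** runs on all markets. It follows a continuous nondecreasing path with finitely many linear pieces. Its direction is the right derivative $d$, normalized by $\|d\|_\infty=1$.

The auctioneer sees and remembers the full demand sets at all visited prices, and learns nothing else about the valuations. Formally, suppose a second market with the same $E,b,n$ has the same demand sets at all prices visited up to some moment. Then the two runs coincide up to and including the decision made at that moment.

An auction is **correct** if it ends at $p^*$ on every market on which it runs. A **phase** is a maximal part of a run with constant direction.

## 2. Previous work and new results

### Which auctions are correct?

Gul and Stacchetti [GS] and Ausubel [Au] showed that repeatedly raising $S(p)$ by one unit is correct. For unit-demand bidders, Andersson, Andersson and Talman [AAT] showed that any excess-demand set may be raised.

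Ben-Zwi [BZ] extended this to gross substitutes. He deduced it from his characterization of $p^*$ by the absence of overdemanded and weakly underdemanded sets. The most general sufficiency theorem I know is due to Murota and Shioura [MS] (2026). It covers unit steps on excess-demand sets in integral multi-unit markets.

Ben-Zwi also asserts that his framework is necessary. What he proves is that a unit step on any other set creates a weakly underdemanded set. As we shall see, this need not make the auction fail.

Our first theorem determines exactly what demand information implies about $p^*$ from below. Call $p\ge0$ **safe** if no subset of $\operatorname{supp}p$ is weakly underdemanded. Let $M(p)$ be the least minimizer of $L$ on the box $[0,p]$. Let $\mathcal C(p)$ be the set of markets that have the same demand sets as the given market throughout $[0,p]$.

**Theorem 1.** *The coordinatewise infimum of the minimum Walrasian prices of the markets in $\mathcal C(p)$ is $M(p)$. Moreover, $p$ is a lower bound on all these price vectors if and only if $p$ is safe.*

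Let $d\ge0$ be nonzero, with upper level sets $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_r=\operatorname{supp}d$. Call $d$ an **excess-demand direction** at $p$ if
$$f_p(S_k)>f_p(Y)\qquad\text{whenever }1\le k\le r\text{ and }S_{k-1}\subseteq Y\subsetneq S_k.$$
For $d=\mathbf 1_X$, this says that $X$ is an excess-demand set.

**Theorem 2 (exact universality).** *An auction is correct if and only if, on every run, it stops only when no set is overdemanded and it obeys the following rule.*

*(a) For a clock auction: its direction is always an excess-demand direction at the current prices.*

*(b) For a grid auction: every step is $p\to p+\mathbf 1_X$ with $\emptyset\ne X\subseteq S(p)$.*

Sufficiency in (b) also follows easily from [Au, MSY]. The main point is necessity. For example, no use of the history ever justifies raising a price by two units in one step.

Part (b) also shows that the necessity assertion of [BZ] fails for integral markets. The auction that always raises only the first good of $S(p)$ is correct. Yet with two items and three unit-demand bidders who value each item at $1$, it begins by raising a singleton that is not overdemanded. Part (a) shows that the assertion is true for real values, and extends it to unequal speeds.

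### How many phases are needed?

The Gul–Stacchetti–Ausubel auction takes $\|p^*\|_\infty$ unit steps [MSY]. Shioura's long-step analysis [Sh] bounds its number of phases by $mQ$; see also [FMS] and Lemma 8 below. Eickhoff et al. [E+], citing that analysis, state the bound $nm\max_jb_j$. Baldwin et al. [BGKL] obtain bounds polynomial in the number of unit bids.

These bounds all grow at least linearly with the quantities in the market. Polynomial algorithms for equilibrium prices exist [PW], but they are not ascending auctions.

**Theorem 3.** *There are a correct clock auction and a correct grid auction that use only directions $\mathbf 1_X$ and have at most*
$$256\,m^3\left\lceil\log_2\max\{1,Q/m^2\}\right\rceil+m\min\{Q,m^2\}=O\!\left(m^3\log(1+Q/m^2)\right)$$
*phases.*

This bound is always $O(mQ)$, and its dependence on $Q$ is exponentially better. It does not depend on the size of the values. To my knowledge, it is the first such bound for an exact ascending auction that is polynomial in $m$, $\log n$ and $\log b(E)$. In Ben-Zwi's setting it is $O(m^3\log(1+n/m))$.

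**Theorem 4.** *Let $Q\ge m\ge2$. Every correct clock or grid auction has at least*
$$(m-1)\ln\frac{Q+m}{2m}$$
*phases on some market with $m$ goods in unit supply, $Q+1$ unit-demand bidders, and initial excess demand $Q$. For $m=2$, there is such a market on which the Gul–Stacchetti–Ausubel auction has $2Q-2$ phases.*

## 3. Preliminaries

We use the following standard facts from discrete convex analysis [Mu, Fu, MSY].

**(F1)** $L$ is polyhedral and L$^\natural$-convex. That is, it is convex and, for all $\alpha\ge0$,
$$L((q-\alpha\mathbf 1)\vee a)+L(q\wedge(a+\alpha\mathbf 1))\le L(q)+L(a).$$
The case $\alpha=0$ is submodularity.

**(F2)** Walrasian prices exist and are exactly the minimizers of $L$ on $\mathbb R_{\ge0}^E$. In an integral market, $p^*$ is integral, and $L(p+t\mathbf 1_X)=L(p)-tf_p(X)$ for integral $p$ and $0\le t\le1$.

**(F3)** The sets $D_i(p)$ and $Z(p)$ are M$^\natural$-convex. We need three consequences.

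- *Greedy formula.* For $u\ge0$, we have $\min_{z\in Z(p)}u\cdot z=\int_0^\infty f_p(\{j:u_j>s\})\,ds$.
- *Edmonds' min–max theorem.* We have $\min_{z\in Z(p)}\sum_jz_j^+=\mu(p)$.
- *Local improvement.* If $x\in D_i(p)$ does not minimize $x(X)$ over $D_i(p)$, then $D_i(p)$ contains $x-e_j$ or $x-e_j+e_{j'}$ for some $j\in X$, with $j'\notin X$.

**(F4)** M$^\natural$-concavity is preserved by supremal convolution and by restriction to a box.

The subdifferential of $L$ at $p$ is $-\operatorname{conv}Z(p)$. Hence, for $u\ge0$,
$$L(p+u)\ge L(p)-\int_0^\infty f_p(\{j:u_j>s\})\,ds,\tag{1}$$
with equality when $u$ is small. Similarly, for small $t>0$,
$$L(p+t\mathbf 1_X)=L(p)-tf_p(X),\qquad L(p-t\mathbf 1_X)=L(p)+th_p(X).\tag{2}$$

The minimizers of $L$ on a box form a compact set closed under $\wedge$, so $M$ is well defined. The next lemma uses standard L$^\natural$-convexity arguments. Its parts (b) and (c) contain Ben-Zwi's characterization of $p^*$.

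**Lemma 5.**

*(a) If $0\le c\le c'\le c+\varepsilon\mathbf 1$, then $M(c)\le M(c')\le M(c)+\varepsilon\mathbf 1$. Also $M(c)\le p^*$.*

*(b) A vector $p$ is safe if and only if $M(p)=p$. If $M(p)\ne p$, the set of coordinates maximizing $p-M(p)$ is weakly underdemanded.*

*(c) If $0\le p\le p^*$ and no set is overdemanded at $p$, then $p=p^*$.*

*Proof.* (a) Put $a=M(c)$ and $a'=M(c')$. Since $a\vee a'\le c'$, we have $L(a\vee a')\ge L(a')$. Submodularity gives $L(a\wedge a')\le L(a)$, so $a\le a'$.

Next, $(a'-\varepsilon\mathbf 1)\vee a$ lies in $[0,c]$. Thus (F1) gives $L(a'\wedge(a+\varepsilon\mathbf 1))\le L(a')$, so $a'\le a+\varepsilon\mathbf 1$. Finally, $p^*=M(c')$ for all large $c'$.

For the other parts, let $a\le q$ with $a\ne q$, and let $T$ be the set of coordinates maximizing $q-a$. For small $t>0$, (F1) with $\alpha=\|q-a\|_\infty-t$ reads
$$L(a+t\mathbf 1_T)+L(q-t\mathbf 1_T)\le L(a)+L(q).\tag{3}$$

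(b) If $M(p)=p$, then (2) shows that $p$ is safe. Otherwise apply (3) with $a=M(p)$ and $q=p$. Since $a+t\mathbf 1_T\le p$, we get $L(p-t\mathbf 1_T)\le L(p)$. Thus $h_p(T)\le0$, and $T\subseteq\operatorname{supp}p$.

(c) If $p\ne p^*$, apply (3) with $a=p$ and $q=p^*$. Since $L(p^*-t\mathbf 1_T)>L(p^*)$, we get $L(p+t\mathbf 1_T)<L(p)$. Thus $T$ is overdemanded. ∎

## 4. Exact universality

The necessity proofs use a market in which every bidder can also buy goods from an outside seller at prices $c$. The auctioneer cannot detect this seller while prices remain below $c$.

**Lemma 6.** *For every market and every $c\ge0$, there is a market with minimum Walrasian price $M(c)$ that has the same demand sets at every $q$ with $q_j<c_j$ for all $j$. It is integral if the original market and $c$ are.*

*Proof.* Define
$$v_i^c(x)=\max\{v_i(y)-c\cdot(y-x):x\le y\le b,\ y\in\mathbb Z^E\}-V_i(c).$$
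Up to a constant, this is the convolution of $v_i$ with the linear function $u\mapsto c\cdot u$ on $[-b,0]$, restricted to $[0,b]$. It is M$^\natural$-concave by (F4), and $v_i^c(0)=0$. It is monotone: when $x$ increases to $x'$, replace $y$ by $y\vee x'$. Integrality is clear.

The indirect utility of $v_i^c$ at $q$ is the maximum, over integer vectors $0\le x\le y\le b$, of
$$v_i(y)-q\cdot y-(c-q)\cdot(y-x)-V_i(c).$$
If $q<c$ in every coordinate, the maximizing pairs are exactly those with $x=y\in D_i(q)$. So the demand sets agree there.

For general $q$, the maximum is $V_i(q\wedge c)-V_i(c)$. Up to a constant, the new Lyapunov function is therefore
$$L(q\wedge c)+b\cdot(q-q\wedge c).$$
Since $b>0$, its nonnegative minimizers are the minimizers of $L$ on $[0,c]$. Now apply (F2). ∎

**Proof of Theorem 1.** Demand sets determine the directional derivatives of $L$. So every market in $\mathcal C(p)$ has the same Lyapunov function on $[0,p]$, up to a constant. By Lemma 5(a), its minimum Walrasian price is at least $M(p)$.

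Conversely, apply Lemma 6 with $c=p+\varepsilon\mathbf 1$. This gives a market in $\mathcal C(p)$ whose minimum Walrasian price is $M(c)\le M(p)+\varepsilon\mathbf 1$. Letting $\varepsilon\to0$ proves the first statement. The second follows from Lemma 5(b). ∎

**Lemma 7.** *Let $p$ be safe and let $d\ge0$ be nonzero. For all sufficiently small $t>0$, the vector $q=p+td$ is safe if and only if $d$ is an excess-demand direction at $p$.*

*Proof.* Let $S_1,\dots,S_r$ be the level sets of $d$. For $T\subseteq\operatorname{supp}d$, put $T_k=T\cap(S_k\setminus S_{k-1})$.

Apply the equality case of (1) to $u=td$ and to $u=td-\eta\mathbf 1_T$, with $\eta>0$ sufficiently small. For each $k$, the level set $S_k$ is replaced by $S_k\setminus T_k$ on an interval of thresholds of length $\eta$. By (2),
$$h_q(T)=\sum_{k=1}^r\big(f_p(S_k)-f_p(S_k\setminus T_k)\big).$$
Thus $d$ is an excess-demand direction exactly when no subset of $\operatorname{supp}d$ is weakly underdemanded at $q$.

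This condition holds if $q$ is safe. If $q$ is not safe, Lemma 5(b) gives a weakly underdemanded subset of $\operatorname{supp}(q-M(q))$. That subset lies in $\operatorname{supp}d$, because $M(q)\ge M(p)=p$. ∎

**Proof of Theorem 2.** A correct auction stops at $p^*$, where no set is overdemanded. So the stopping condition is necessary in both models.

(a) Suppose a correct clock auction visits $p$. It then visits $p$ on every market in $\mathcal C(p)$. Since it never lowers a price, $p$ is a lower bound on the minimum Walrasian prices of all these markets. By Theorem 1, every visited price is safe. Lemma 7 now gives the rule.

Conversely, suppose the rule and the stopping condition hold. The vector $0$ is safe. By Lemma 5(a,b), safety is preserved under increasing limits. By Lemma 7, a path that is safe up to a non-final moment stays safe slightly longer. So the whole path is safe. Its endpoint satisfies $p=M(p)\le p^*$, and Lemma 5(c) gives $p=p^*$.

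(b) Call an integral vector $p\ge0$ *admissible* if $p\le M(p+\mathbf 1)$. The vector $M(p+\mathbf 1)$ is integral by Lemma 6 and (F2). For admissible $p$ it thus has the form $p+\mathbf 1_X$. Since $L(p+\mathbf 1_X)=L(p)-f_p(X)$, we obtain
$$M(p+\mathbf 1)=p+\mathbf 1_{S(p)}.$$
Hence a step from an admissible $p$ to $p'$ obeys the rule exactly when $p'\le M(p+\mathbf 1)$. In that case Lemma 5(a) shows that $p'$ is admissible and $p'\le p^*$.

The vector $0$ is admissible. So an auction that obeys the rule stays below $p^*$. If it also obeys the stopping condition, it is correct by Lemma 5(c).

Conversely, let a correct auction step from an admissible $p$ to $p'$. It makes the same step on the integral market of Lemma 6 with $c=p+\mathbf 1$. Correctness on that market forces $p'\le M(p+\mathbf 1)$. By induction, all steps obey the rule. ∎

## 5. The gap auction: proof of Theorem 3

The auction raises the goods that lie above the largest gap in the sorted list of excess demands. Quadratic potentials and gaps in a sorted surplus vector have been used for divisible goods [DPSV, DM, BGH], and I borrow those ideas. Here they are combined with single-unit exchanges, which keep the prices safe, and with an exact final stage.

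### Long steps

Suppose $f_p(X)>0$. A **long step on $X$** moves from $p$ to $p+\tau\mathbf 1_X$, where $\tau$ is the least $t>0$ with $f_{p+t\mathbf 1_X}(X)<f_p(X)$. This is the first breakpoint of $t\mapsto L(p+t\mathbf 1_X)$. It exists because goods with sufficiently high prices are not demanded.

The function $L$ is affine along the step, and hence so is each convex summand $V_i$. Therefore a bundle minimizing $x(X)$ over $D_i(p)$ remains demanded throughout the step, including at its endpoint.

The end of a long step can be recognized from the current demand sets. If the market and $p$ are integral, then $\tau$ is an integer by (F2), and the long step can be carried out in unit steps. So the following description defines both a clock auction and a grid auction. All ties are broken by a fixed rule.

### The auction

In Stage 1 the auctioneer keeps a *standing bid* $x_i\in D_i(p)$ for each bidder. Put
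$$z=\sum_ix_i-b,\qquad R=\sum_jz_j^+,\qquad W=\sum_j(z_j^+)^2.$$
At $p=0$, choose the standing bids so that $R=Q$. This is possible by (F3).

**Stage 1.** While $R>m^2$, perform the following *round*.

1. Sort the numbers $z_j^+$ as $y_1\ge\dots\ge y_m$, and put $y_{m+1}=0$. Choose $k$ maximizing $g=y_k-y_{k+1}$. Let $X$ consist of the first $k$ goods, and put $\delta=\lfloor g/2\rfloor$.
2. Repeat $\delta$ times:
   - If $z(X)=f_p(X)$, make a long step on $X$.
   - Now $z(X)>f_p(X)$. By local improvement (F3), change one standing bid to a demanded bundle that has one unit fewer in $X$ and at most one more unit outside $X$. Update $z$.

**Stage 2.** While $S(p)\ne\emptyset$, make a long step on $S(p)$.

All price movement within a round is in direction $\mathbf 1_X$. So each round contributes at most one phase.

### Stage 1 never overshoots

If $g\le1$, then $R\le m(m+1)/2\le m^2$. So $g\ge2$ in every round.

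Throughout a round, each $j\in X$ has $z_j\ge y_k-\delta\ge1$, and the coordinates of $z$ outside $X$ do not decrease. When a long step is made, we have $f_p(X)=z(X)>0$, and every standing bid minimizes $x(X)$ over its demand set. So the step is defined and the standing bids remain demanded.

By induction, $z_j\ge1$ whenever $p_j>0$. Thus $h_p(T)\ge z(T)>0$ for every nonempty $T\subseteq\operatorname{supp}p$. Hence $p$ is safe, and $p\le p^*$ by Lemma 5.

### The number of rounds

An exchange lowers one positive coordinate of $z$ by $1$ and raises at most one other coordinate by $1$. So $R$ never increases.

After $r$ exchanges in a round, the coordinates in $X$ are at least $y_k-r$, and those outside $X$ are at most $y_{k+1}+r$. The next exchange therefore lowers $W$ by at least
$$\big(2(y_k-r)-1\big)-\big(2(y_{k+1}+r)+1\big)=2(g-2r-1).$$
Summing over $r=0,\dots,\delta-1$, the round lowers $W$ by at least
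$$2\delta(g-\delta)=2\lfloor g^2/4\rfloor\ge g^2/3.\tag{4}$$

Since $g$ is the largest gap, at the start of the round we have
$$R\ge\sum_{\ell\ge0}(y_1-\ell g)^+\ge\int_0^\infty(y_1-sg)^+\,ds=\frac{y_1^2}{2g}.$$
Also $W\le y_1R$. Together these give
$$g\ge\frac{W^2}{2R^3}.\tag{5}$$

Fix $\rho>0$ and consider the rounds that start with $\rho/2<R\le\rho$. They are consecutive. Let $w$ and $w'$ be the values of $W/\rho^2$ at the starts of two successive such rounds. By (4) and (5), $w-w'\ge w^4/12$. Convexity of $w\mapsto w^{-3}$ gives
$$(w')^{-3}\ge w^{-3}+3w^{-4}(w-w')\ge w^{-3}+\tfrac14.$$

By Cauchy–Schwarz, $W\ge R^2/m$. So $0<w^{-3}<64m^3$ at the start of each of these rounds, and there are at most $256m^3$ of them.

Taking $\rho=Q,Q/2,Q/4,\dots$ shows that Stage 1 has at most $256m^3\lceil\log_2\max\{1,Q/m^2\}\rceil$ rounds. When it ends,
$$p\le p^*\qquad\text{and}\qquad\mu(p)\le R\le\min\{Q,m^2\}.$$

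### Stage 2

The next lemma is the known monotonicity of steepest descent [Sh, FMS]. We include a proof.

**Lemma 8.** *Let $0\le p\le p^*$ and $S=S(p)\ne\emptyset$. Let $p'=p+\tau\mathbf 1_S$ be the result of a long step. Then $p'\le p^*$ and $\mu(p')\le\mu(p)$. If $\mu(p')=\mu(p)$, then $S(p')\supsetneq S$.*

*Proof.* Write $\mu=\mu(p)$ and $p'\wedge p^*=p+u$, where $0\le u\le\tau\mathbf 1_S$. Submodularity and the optimality of $p^*$ give
$$L(p+u)\le L(p')=L(p)-\tau\mu.$$
Every proper subset $Y$ of $S$ has $f_p(Y)<\mu$. So (1) forces $u=\tau\mathbf 1_S$, which means $p'\le p^*$.

For any set $Y$, apply (1) to $u=\tau\mathbf 1_S+t\mathbf 1_Y$ with small $t>0$, and apply (2) at $p'$. This yields
$$f_{p'}(Y)\le f_p(S\cup Y)+f_p(S\cap Y)-\mu\le f_p(S\cap Y)\le\mu.$$
If $f_{p'}(Y)=\mu$, then $S\cap Y$ maximizes $f_p$, so $Y\supseteq S$. Moreover $Y\ne S$, by the definition of a long step. ∎

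Stage 2 therefore makes at most $m$ long steps for each positive integer value of $\mu$. This is at most $m\min\{Q,m^2\}$ long steps in total. It stops at some $p\le p^*$ with no overdemanded set, so $p=p^*$ by Lemma 5(c). This proves Theorem 3. ∎

## 6. Lower bounds: proof of Theorem 4

Theorem 2 has the following consequence in both models.

$(\ast)$ *A correct auction can raise good $j$ at $q$ only if $f_q(Y)>f_q(Y\setminus\{j\})$ for some $Y\ni j$.*

For a clock auction, take $Y$ to be the first level set containing $j$. For a grid auction, take $Y=S(q)$.

### The markets

Let $E=\{1,\dots,m\}$, $b=\mathbf 1$ and $n=Q+1$. Bidder $i\in\{1,\dots,n\}$ is unit-demand and values good $j$ at $(w_i-ij)^+$. An adversary will choose the numbers $w_i$.

Put $\kappa_i(p)=\min_j(p_j+ij)$, and let $B_i(p)$ be the set of minimizing goods. Call $i$ *active* at $p$ if $w_i>\kappa_i(p)$.

An active bidder demands exactly the bundles consisting of one good of $B_i(p)$ together with any goods of price zero. This demand set does not depend on $w_i$. For an inactive bidder, the empty bundle is demanded. Therefore
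$$f_p(Y)=\#\{i\text{ active}:B_i(p)\subseteq Y\}-|Y|.\tag{6}$$
All bidders will be active at $0$, where $B_i(0)=\{1\}$. So the initial excess demand is $n-1=Q$.

Suppose $i<i'$, $j\in B_i(p)$ and $j'\in B_{i'}(p)$. Adding the two optimality inequalities gives $j'\le j$. So the intervals $[\min B_i(p),\max B_i(p)]$ have disjoint interiors, and
$$\sum_i(|B_i(p)|-1)\le m-1.\tag{7}$$

### The adversary

After $r$ phases, the adversary has a price vector $p^r$ and a set $A_r$ of undecided bidders. For each $i\notin A_r$, it has fixed $w_i$ with $\kappa_i(0)<w_i\le\kappa_i(p^r)$. A *completion* is any choice of $w_i>\kappa_i(p^r)$ for $i\in A_r$, integral in the grid model.

The invariant is that all completions produce the same first $r$ phases, ending at $p^r$. All completions have the same demand sets on $[0,p^r]$, so it suffices to check that one completion ends its $r$-th phase at $p^r$. Initially $p^0=0$ and $A_0$ contains all bidders.

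Suppose $|A_r|>m$. Then $E$ is overdemanded at $p^r$. So the auction starts another phase, in a direction $d$ common to all completions.

*Case 1: $d_j=0$ for some $j$.* Use the completion $w_i=p^r_j+ij+1$ for $i\in A_r$. These bidders stay active throughout the phase. Let $p^{r+1}$ be its endpoint, and put $A_{r+1}=A_r$.

*Case 2: all coordinates of $d$ are positive.* Put $q=p^r+d$. By (7), there is a good $j$ for which the set
$$K=\{i\in A_r:j\in B_i(q)\}$$
has at most $(|A_r|+m-1)/m$ elements. Set $w_i=\kappa_i(q)$ for $i\in K$, and $w_i=\kappa_i(q)+1$ for $i\in A_r\setminus K$. This is a completion, since each $\kappa_i$ increases strictly along $d$.

At $q$, no active bidder has $j\in B_i(q)$. By (6), $f_q(Y)=f_q(Y\setminus\{j\})-1$ for all $Y\ni j$. By $(\ast)$, the phase ends at a point $p^{r+1}$ no later than $q$.

If it ends before $q$, all bidders of $A_r$ are still active, and we put $A_{r+1}=A_r$. If it ends at $q$, we fix the chosen $w_i$ for $i\in K$ and put $A_{r+1}=A_r\setminus K$.

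In both cases the invariant is preserved, and
$$|A_{r+1}|+m\ge(1-1/m)(|A_r|+m).$$
So the adversary can force an $(r+1)$-st phase whenever $(1-1/m)^r(n+m)>2m$. Since $1-1/m\ge e^{-1/(m-1)}$ and $n>Q$, this holds for every
$$r\le(m-1)\ln\frac{Q+m}{2m}.$$
This proves the first statement.

### The Gul–Stacchetti–Ausubel auction

Take two items and $n=Q+1$ unit-demand bidders, where bidder $i$ has values $(2i,i)$. Counting the bidders who need an item from each set gives the following table.

| $p$ | $f_p(\{1\})$ | $f_p(\{2\})$ | $f_p(\{1,2\})$ |
|---|---|---|---|
| $(0,0)$ | $n-1$ | $-1$ | $n-2$ |
| $(2k+1,k)$, $0\le k\le n-2$ | $n-k-2$ | $-1$ | $n-k-2$ |
| $(2k,k-1)$, $1\le k\le n-2$ | $n-k-2$ | $0$ | $n-k-1$ |

Raising $S(p)$ therefore produces the path
$$(0,0)\to(2,0)\to(3,1)\to(4,1)\to(5,2)\to\dots\to(2n-3,n-2).$$
Its direction alternates between $(1,0)$ and $(1,1)$, so it has $2n-4=2Q-2$ phases. ∎

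## 7. Scope

Phases count changes of direction, not unit steps. By Theorem 2(b), no correct grid auction uses fewer than $\|p^*\|_\infty$ steps, even if jumps are permitted.

Theorems 3 and 4 determine the optimal dependence of the number of phases on $Q$. They leave a factor of order $m^2$ between the upper and lower bounds for large $Q$. I have not closed that gap.

## References

- [AAT] T. Andersson, C. Andersson, A. J. J. Talman. Sets in excess demand in simple ascending auctions with unit-demand bidders. *Ann. Oper. Res.* 211 (2013).
- [Au] L. M. Ausubel. An efficient dynamic auction for heterogeneous commodities. *Amer. Econ. Rev.* 96 (2006).
- [BGH] X. Bei, J. Garg, M. Hoefer. Ascending-price algorithms for unknown markets. arXiv:1507.04925.
- [BGKL] E. Baldwin, P. W. Goldberg, P. Klemperer, E. Lock. Solving strong-substitutes product-mix auctions. arXiv:1909.07313.
- [BZ] O. Ben-Zwi. Walrasian's characterization and a universal ascending auction. arXiv:1605.03826.
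- [DM] R. Duan, K. Mehlhorn. A combinatorial polynomial algorithm for the linear Arrow–Debreu market. arXiv:1212.0979.
- [DPSV] N. Devanur, C. Papadimitriou, A. Saberi, V. Vazirani. Market equilibrium via a primal–dual algorithm for a convex program. *J. ACM* 55 (2008).
- [E+] K. Eickhoff, M. Neuwohner, B. Peis, N. Rieken, L. Vargas Koch, L. A. Végh. Faster dynamic auctions via polymatroid sum. arXiv:2310.08454.
- [FMS] S. Fujishige, K. Murota, A. Shioura. Monotonicity in steepest ascent algorithms for polyhedral L-concave functions. METR 2014-16, University of Tokyo.
- [Fu] S. Fujishige. *Submodular Functions and Optimization*, 2nd ed. Elsevier, 2005.
- [GS] F. Gul, E. Stacchetti. The English auction with differentiated commodities. *J. Econ. Theory* 92 (2000).
- [MS] K. Murota, A. Shioura. Extension of excess demand ascending auction to multi-demand model by discrete convex analysis approach. arXiv:2604.27765.
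- [MSY] K. Murota, A. Shioura, Z. Yang. Time bounds for iterative auctions: a unified approach by discrete convex analysis. *Discrete Optim.* 19 (2016).
- [Mu] K. Murota. *Discrete Convex Analysis*. SIAM, 2003.
- [PW] R. Paes Leme, S. C.-W. Wong. Computing Walrasian equilibria: fast algorithms and structural properties. arXiv:1511.04032.
- [Sh] A. Shioura. Algorithms for L-convex function minimization: connection between discrete convex analysis and other research fields. *J. Oper. Res. Soc. Japan* 60 (2017).
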